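# Alexandrov's theorem for $k$-convex functions from a mean value inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudhuri and Trudinger proved that $k$-convex functions on $\mathbb R^n$ are twice differentiable almost everywhere when $k>n/2$. We give a short proof starting from the viscosity definition. A one-variable computation bounds the pointwise distance between such a function and its mollification. Taylor's formula for the mollification then gives the theorem. No Hölder estimate, gradient estimate or prior first-order differentiability is used.

## 1. Introduction

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be open, and let $u:\Omega\to[-\infty,\infty)$ be upper semicontinuous and not identically $-\infty$ on any component. A *test polynomial* for $u$ is a quadratic polynomial $q$ such that $u-q$ has a finite local maximum in $\Omega$. For $1\le k\le n$, the function $u$ is *$k$-convex* if, for every test polynomial $q$, the eigenvalues of $D^2q$ lie in
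$$\Gamma_k=\{\lambda\in\mathbb R^n: S_1(\lambda)\ge0,\dots,S_k(\lambda)\ge0\}.$$
Here $S_j$ is the $j$-th elementary symmetric function.

We write $B_r(x)$ for the **closed** ball, $B_r=B_r(0)$, $|B_r|$ for its volume, and $|\sigma|$ for the total variation of a measure $\sigma$.

**Theorem.** *Let $u$ be $k$-convex with $k>n/2$. Then the distributional Hessian $D^2u$ is a matrix-valued Radon measure. Suppose that $x_0\in\Omega$ and a symmetric matrix $A$ satisfy*
$$|D^2u-A\,dx|(B_r(x_0))=o(r^n)\qquad(r\to0).\tag{1}$$
*Then $u$ is differentiable at $x_0$, and*
$$u(x_0+y)=u(x_0)+\nabla u(x_0)\cdot y+\tfrac12Ay\cdot y+o(|y|^2)\qquad(y\to0).\tag{2}$$
*In particular, (2) holds for almost every $x_0$, with $A=\nabla^2u(x_0)$ the density of the absolutely continuous part of $D^2u$.*

For $\Omega=\mathbb R^n$, the last sentence is Theorem 1.1 of Chaudhuri and Trudinger [CT]. The case $k=n$ is Alexandrov's theorem [A].

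### Previous proofs

The proof in [CT] follows the Evans–Gariepy proof for convex functions [EG, §6.4]. It has five steps.

1. The Hessian is a measure, by the dual cone characterization of $k$-convexity.
2. The Trudinger–Wang $W^{1,q}$ estimate [TW, Theorem 4.1], with $q>n$, gives differentiability almost everywhere.
3. A computation quoted from [EG] gives (2) in an $L^1$-averaged sense.
4. The Trudinger–Wang Hölder estimate [TW, Theorem 2.7] bounds the oscillation of the remainder. That estimate rests on a barrier comparison and an interpolation inequality.
5. A density argument turns the averaged expansion into a uniform one.

I know of no simpler earlier proof of the full theorem. Later Alexandrov-type results for solutions of Hessian and curvature equations [SY, FS, W] keep this scheme, using gradient estimates for those solutions.

There are different short proofs for convex functions [ACH] and rank-one convex functions [Hi]. Both use Rademacher's theorem and concern locally Lipschitz functions. For $n/2<k<n$, the $k$-convex function $|x|^{2-n/k}$ is not locally Lipschitz.

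### What is new

We keep the conclusion of step 1, prove it directly, and remove steps 2–5. In their place we use the inequality
$$0\le u_t(x)-u(x)\le t^2\,\frac{\Delta u(B_t(x))}{|B_t|},$$
where $u_t$ is the mollification of $u$ at scale $t$. To estimate $u(x_0+y)$, we apply the ordinary Taylor formula to $u_t$ with $t=\varepsilon|y|$. The argument produces the gradient at $x_0$ along the way, so (1) is the only condition on the point.

The contribution is this route to the theorem. Two of its ingredients are known, and both are proved in full below.

- Lemma 1 is a special case of an eigenvalue bound that is implicit in [TW]; see [GVW, GV].
- The monotonicity of spherical means used in Lemma 2 appears in greater generality in Harvey and Lawson [HL, Theorem 1.4].

### Tools

Fix a smooth radial function $\rho\ge0$ supported in $B_1$ with $\int\rho=1$. Put $\rho_t(z)=t^{-n}\rho(z/t)$ and $u_t=u*\rho_t$, defined at the points $x$ with $B_t(x)\subset\Omega$. Besides calculus, we use only four textbook facts.

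**(F1)** A $1$-convex function $v$ is subharmonic. Hence $v\in L^1_{\rm loc}$, $\Delta v\ge0$ as a distribution, and $v_t(x)\to v(x)$ at every point as $t\to0$ [Hö, §3.2].

**(F2)** A nonnegative distribution is a Radon measure [EG, §1.8].

**(F3)** Lebesgue's differentiation theorem: if $\nu$ is a vector-valued Radon measure whose absolutely continuous part has density $f$, then $|\nu-f(x_0)\,dx|(B_r(x_0))=o(r^n)$ for almost every $x_0$ [EG, §§1.6–1.7].

**(F4)** Newton's inequalities: the means $p_j=S_j/\binom Nj$ of any $N$ real numbers satisfy $p_{j-1}p_{j+1}\le p_j^2$ for $1\le j<N$ [HLP, §§2.22, 4.3].

## 2. A linear consequence of $k$-convexity

From now on $k>n/2$. This hypothesis enters only through the following lemma.

**Lemma 1.** *If the eigenvalues of a symmetric matrix $M$ lie in $\Gamma_k$, then $nM+(\operatorname{tr}M)I\ge0$.*

*Proof.* We must show that $na+\operatorname{tr}M\ge0$ for each eigenvalue $a$. Since $\operatorname{tr}M\ge0$, we may assume $a<0$. Let $p_0=1,p_1,\dots,p_{n-1}$ be the means, as in (F4), of the other $n-1$ eigenvalues, and set $p_n=0$. The conditions $S_j=\binom{n-1}{j-1}a\,p_{j-1}+\binom{n-1}{j}p_j\ge0$ read
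$$j\,|a|\,p_{j-1}\le(n-j)\,p_j\qquad(1\le j\le k).$$
By induction on $j$, they force $k<n$ and $p_1,\dots,p_k>0$. So (F4) gives $p_k/p_{k-1}\le p_1$. Since $2k\ge n+1$,
$$|a|\le\frac{n-k}{k}\,p_1\le\frac{n-1}{n+1}\,p_1 .$$
Therefore $na+\operatorname{tr}M=(n+1)a+(n-1)p_1\ge0$. ∎

Let $u$ be $k$-convex and let $e$ be a unit vector. Every test polynomial satisfies $\Delta q\ge0$ and, by Lemma 1, $n\,\partial_{ee}q+\Delta q\ge0$. The operator $n\,\partial_{ee}+\Delta$ becomes the Laplacian when the direction $e$ is rescaled by the factor $\sqrt{n+1}$. Applying (F1) in the original and in the rescaled coordinates, we get
$$\Delta u\ge0,\qquad n\,\partial_{ee}u+\Delta u\ge0\quad\text{for every unit vector }e,\tag{3}$$
in the sense of distributions.

By (F2), each $\partial_{ee}u$ is a difference of two nonnegative Radon measures. By polarization, $D^2u$ is a matrix-valued Radon measure.

## 3. The mean value inequality

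**Lemma 2.** *Whenever $B_t(x)\subset\Omega$,*
$$0\le u_t(x)-u(x)\le t^2\,\frac{\Delta u(B_t(x))}{|B_t|}.\tag{4}$$
*In particular, $u$ is finite everywhere.*

*Proof.* First let $u$ be any smooth function satisfying (3) near $B_t(x)$. Let $m(s)$ be the average of $u(x+se)$ over unit vectors $e$. The divergence theorem gives
$$m'(s)=\frac{s}{n|B_s|}\int_{B_s(x)}\Delta u\ \ge0.\tag{5}$$
The average of $\partial_{ee}u(x+se)$ is $m''(s)$. Differentiating $s^{n-1}m'(s)$ in (5) shows that the average of $\Delta u(x+se)$ is $m''(s)+(n-1)m'(s)/s$. So evaluating (3) at $x+se$ and averaging over $e$ gives
$$(n+1)\,m''(s)+\frac{n-1}{s}\,m'(s)\ge0 .$$
That is, $s^\beta m'(s)$ is nondecreasing, where $\beta=\frac{n-1}{n+1}<1$. Hence
$$m(t)-m(0)\le t^\beta m'(t)\int_0^ts^{-\beta}\,ds=\frac{n+1}{2}\,t\,m'(t)\le\frac{t^2}{|B_t|}\int_{B_t(x)}\Delta u .$$
Since $\rho$ is radial, $u_t(x)$ is a weighted average of the values $m(s)$ for $0\le s\le t$. It therefore lies between $m(0)=u(x)$ and $m(t)$. This proves (4) in the smooth case.

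In general, apply the smooth case to $u_\eta$, which satisfies (3), and let $\eta\to0$. We have $(u_\eta)_t(x)\to u_t(x)$, and $u_\eta(x)\to u(x)$ by (F1). Finally, since the balls are closed,
$$\int_{B_t(x)}\Delta u_\eta\le\Delta u(B_{t+\eta}(x))\longrightarrow\Delta u(B_t(x)).$$
This gives (4). ∎

## 4. Proof of the theorem

By (F3), condition (1) holds almost everywhere with $A=\nabla^2u(x_0)$. It remains to show that (1) implies (2). Take $x_0=0$ and put $\sigma=D^2u-A\,dx$, so that $|\sigma|(B_r)=o(r^n)$.

**The linear term.** Since $\rho$ is even, $\partial_iu_t(0)=\langle\partial_iu,\rho_t\rangle$, the pairing of a distribution with a test function. Also $\partial_t\rho_t(z)=-\operatorname{div}\big(\tfrac zt\,\rho_t(z)\big)$. Therefore
$$\frac{d}{dt}\,\partial_iu_t(0)=\sum_j\int\frac{z_j}{t}\,\rho_t(z)\,d(\partial_{ij}u)(z).$$
The right side is at most a constant times $t^{-n}|D^2u|(B_t)$ in absolute value. By (1), this stays bounded as $t\to0$. So there are a vector $p$ and a constant $C$ such that
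$$|\nabla u_t(0)-p|\le Ct\qquad\text{for all small }t>0.\tag{6}$$

**The expansion.** Fix $\varepsilon\in(0,1)$. For small $y\ne0$, put
$$r=|y|,\qquad t=\varepsilon r.$$
If $x\in B_r$, then $B_t(x)\subset B_{2r}$, and so
$$t^{-n}|\sigma|(B_t(x))\le\varepsilon^{-n}r^{-n}|\sigma|(B_{2r})\longrightarrow0\qquad(r\to0).$$
We have $D^2u_t=A+\sigma*\rho_t$ and $\Delta u=(\operatorname{tr}A)\,dx+\operatorname{tr}\sigma$. Together with Lemma 2, these give, uniformly for $x\in B_r$,
$$D^2u_t(x)=A+o(1),\qquad |u(x)-u_t(x)|\le t^2\big(\operatorname{tr}A+o(1)\big).\tag{7}$$

By the first estimate in (7) and Taylor's formula for the smooth function $u_t$,
$$u_t(y)-u_t(0)-\nabla u_t(0)\cdot y-\tfrac12Ay\cdot y=o(r^2).$$
Replace $u_t(y)$ and $u_t(0)$ by $u(y)$ and $u(0)$, using the second estimate in (7). Replace $\nabla u_t(0)$ by $p$, using (6). The result is
$$\limsup_{y\to0}\frac{\big|u(y)-u(0)-p\cdot y-\frac12Ay\cdot y\big|}{|y|^2}\le2\varepsilon^2\operatorname{tr}A+C\varepsilon .$$
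Neither $p$ nor $C$ depends on $\varepsilon$, so the left side is zero. Thus $u$ is differentiable at $0$ with $\nabla u(0)=p$, and (2) holds. ∎

## 5. Remarks

**A larger class.** The same proof covers the $\delta$-convex functions of Gursky and Viaclovsky [GV], understood in the viscosity sense. Suppose that $\delta>0$, that $(n-2)\delta<1$, and that every test polynomial satisfies $D^2q+\delta(\Delta q)I\ge0$. Taking the trace gives $\Delta q\ge0$, so (3) holds with the coefficient $n$ replaced by $1/\delta$.

In Lemma 2 we then have $\beta=(n-1)\delta/(1+\delta)<1$, and the right side of (4) acquires the factor $1/(n(1-\beta))$. Section 4 is unchanged apart from this factor. Lemma 1 says that every $k$-convex function with $k>n/2$ belongs to this class with $\delta=1/n$.

**The threshold.** The role of $k>n/2$ is to make $s^{-\beta}$ integrable at $0$. For $k\le n/2$, the function $\log|x|$ is $k$-convex and equals $-\infty$ at the origin, so no inequality of the form (4) can hold.
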